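\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmthree}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MWM}{\textsf{MWM}}
\newcommand{\MM}{\textsf{MM}}
\newcommand{\Stack}{\textsf{Stack}}

\title{Simpler Weighted Matching in the Sliding Window Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sliding window algorithm for \textsf{Maximum-weight Matching} (\MWM) reads a stream of weighted edges on $n$ vertices and must always be able to report a heavy matching among the last $L$ of them. The main theorem of Alexandru, Dvo\v{r}\'ak, Konrad and Naidu [STACS'23] is that a $(3+\eps)$-approximation can be maintained deterministically in space $\Ot(n)$. They also obtain the factor $2+\eps$ in space $\Ot(\sqrt{nL})$.

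This paper contains two short, self-contained proofs:
\begin{enumerate}
\item We prove their main theorem, with the same dependence on every parameter, by writing down one fractional vertex cover of the window. A single invariant bounds the size of this cover. It replaces the critical subgraph and the four lemmas that accompany it.
\item By comparing averages of covers, we obtain the factor $2+\eps$ in space $\Ot(n)$ for every fixed $\eps>0$. For fixed $\eps$ this strengthens both of their theorems, and it answers their question of whether the factor $3$ can be beaten in this space.
\end{enumerate}
Both proofs start from elementary properties of the streaming algorithm of Paz and Schwartzman [SODA'17], which we also prove.
\end{abstract}

\section{Introduction}

In the \emph{sliding window model} of Datar et al.~\cite{DGIM02}, an algorithm sees its input once, item by item, and only the last $L$ items matter. The aim is to answer queries about these items without storing all of them.

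We consider \textsf{Maximum-weight Matching} (\MWM) in this model. The items $e_1,e_2,\dots$ are edges with positive weights on a set $V$ of $n$ vertices. After each arrival, an $\alpha$-approximation algorithm reports a matching that lies in the current window and has at least a $1/\alpha$ fraction of the largest possible weight. The algorithm is \emph{semi-streaming} if its space is $\Ot(n)=O(n\operatorname{polylog}n)$. When using $\Ot$, we take $\eps$ to be fixed and the ratio of any two weights to be polynomial in $n$.

For unweighted \textsf{Maximum Matching} (\MM), Crouch, McGregor and Stubbs~\cite{CMS13} gave a semi-streaming algorithm with factor $3+\eps$. For \MWM, the factor went from $9.027$~\cite{CMS13} to $6+\eps$~\cite{CS14} and then to $3.5+\eps$~\cite{BBM21}, before Alexandru et al.~\cite{ADKN23} reached $3+\eps$. That is their main result. They also gave a $(2+\eps)$-approximation in space $\Ot(\sqrt{nL})$, and asked whether a semi-streaming algorithm can achieve the factor $2.99$, even for \MM.

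\paragraph*{Our Results}
Our first contribution is a simpler proof of the main theorem of~\cite{ADKN23}, including its exact space bound.

\begin{theorem}[Alexandru et al.~\cite{ADKN23}; simplified version]\label{thm:three}
For every $\eps>0$, a $(3+\eps)$-approximation to \MWM\ can be maintained over a sliding window deterministically in space $\Ot(n)$.
\end{theorem}

The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:three}, and it uses no outside result. Our second contribution is that the same point of view leads to a better factor.

\begin{theorem}[simplified version]\label{thm:two}
For every $\eps>0$, a $(2+\eps)$-approximation to \MWM\ can be maintained over a sliding window deterministically in space $\Ot(n)$.
\end{theorem}

To our knowledge, Theorem~\ref{thm:two} is new even for \MM. It implies the $\Ot(\sqrt{nL})$ bound of~\cite{ADKN23}, because a window with $L\le n$ can simply be stored. However, its space is exponential in $1/\eps^2$, while theirs is polynomial in $1/\eps$. For completeness, Appendix~\ref{app:blocks} derives their exact bound too, using their own argument. Table~\ref{tab:results} compares the results.

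\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|l}
 & Factor & Space & Reference\\ \hline
\MM & $3+\eps$ & $\Ot(n)$ & Crouch et al.~\cite{CMS13}\\ \hline
\MWM & $3.5+\eps$ & $\Ot(n)$ & Biabani et al.~\cite{BBM21}\\
 & $3+\eps$ & $\Ot(n)$ & Alexandru et al.~\cite{ADKN23}; new proof in Section~\ref{sec:three}\\
 & $2+\eps$ & $\Ot(\sqrt{nL})$ & Alexandru et al.~\cite{ADKN23}\\
 & $2+\eps$ & $\Ot(n)$ & Section~\ref{sec:two}
\end{tabular}
\caption{The sliding window results closest to this paper.}\label{tab:results}
\end{table}

\paragraph*{Techniques}
As in~\cite{BBM21,ADKN23}, we run instances of the Paz--Schwartzman algorithm~\cite{PS17} on several suffixes of the stream. An instance maintains vertex potentials $\varphi$. Up to a factor $1+\eps$, these form a fractional vertex cover of the edges it has read, and the instance can produce a matching whose weight is about half their sum~\cite{GW19}. The difficulty is that the window may start at a position where no instance has been kept.

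\smallskip
\textit{The Earlier Proof.}
Alexandru et al.\ apply the smooth histogram technique~\cite{BO07} to the sum of the reduced weights, which is half the sum of the potentials. We keep this idea. Their analysis follows Biabani et al.~\cite{BBM21}. It splits an optimal matching into an early and a late part, and defines a \emph{critical subgraph} from the edges that meet two late optimal edges. Each part is bounded by its own lemma, and each of these lemmas rests on a further lemma of~\cite{BBM21}. A reduction for \emph{refined lookahead algorithms} then gives the theorem. The only later proof we know is the extension to $b$-matchings by Li, Gong and Nong~\cite{LGN26}, which also uses a critical subgraph.

\smallskip
\textit{The Factor $3+\eps$.}
Suppose that the window starts between two instances that at some time had about the same total potential $Y$. Let $c$ be the cover that the older instance held at that time. Raising the potentials of the younger instance up to $c$, wherever they fall short, gives a cover of the whole window. The cost is at most about $Y/2$, because \emph{at least half of each increase in potential fills a shortfall relative to $c$} (Lemma~\ref{lem:shortfall}). So the cover grows by a factor of at most about $3/2$, and the ratio $2$ becomes $3$. The structure of the optimal matching plays no role.

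Lemma~\ref{lem:shortfall} is a weighted form of the fact behind the unweighted analysis in~\cite{CMS13}: a vertex cover contains at least half of the vertices of any matching. Combining the potentials of two runs into one cover is also how Alexandru et al.\ analyze their $\Ot(\sqrt{nL})$-space algorithm. There the two runs share a common history, so no such lemma is needed.

\smallskip
\textit{The Factor $2+\eps$.}
Two instances of equal total potential may place it on different vertices, which causes the loss above. Among sufficiently many instances, however, some group of older ones and some group of younger ones have nearly the same \emph{average} in a suitable Euclidean norm. The younger group then accounts, on average, for any matching that the older group covers. We find the groups by a standard energy increment argument. The underlying geometric fact is familiar from James's work on super-reflexive spaces~\cite{James72}.

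\paragraph*{Further Related Work}
Krauthgamer and Reitblat~\cite{KR19} extended smooth histograms to subadditive functions, with applications to matching size and vertex cover. Assadi, Jiang and Xiang~\cite{AJX26} recently proved that no one-pass semi-streaming algorithm for \MM\ achieves a constant factor below $2$. Since the window may be the entire stream, the constant $2$ in Theorem~\ref{thm:two} is optimal.

\paragraph*{Outline}
Section~\ref{sec:prelim} fixes notation and analyzes the Paz--Schwartzman algorithm. Sections~\ref{sec:three} and~\ref{sec:two} prove Theorems~\ref{thm:three} and~\ref{thm:two}, independently of each other. Section~\ref{sec:conclusion} closes with an open question.

\section{Preliminaries}\label{sec:prelim}

Write $S[i,j]$ for the substream $e_i,\dots,e_j$; parallel edges are allowed. At time $t$ the window is $S[s,t]$, where $s=\max\{t-L+1,1\}$, and $\OPT$ is the largest weight of a matching in it. Let $w_{\min}$ and $w_{\max}$ be the extreme weights in the stream, and put $\sigma=\frac n2\cdot w_{\max}/w_{\min}$. In space bounds, $\log\sigma$ stands for $\max\{1,\log\sigma\}$. As in~\cite{ADKN23}, space is measured in words: a weighted edge, a potential or a counter up to $L$ takes $O(1)$ words.

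For $x\colon V\to\R_{\ge0}$, let $|x|=\sum_v x(v)$. Inequalities between such functions, and the positive part $(\cdot)^+$, are taken pointwise. We say that $x$ \emph{covers} an edge $e=\{u,v\}$ if $x(u)+x(v)\ge w(e)$. Summing over the edges of a matching shows that
\begin{equation}\label{eq:duality}
\OPT\le|x|\qquad\text{whenever $x$ covers every edge of the window.}
\end{equation}

Throughout, $0<\eps\le\frac1{10}$, $\lambda=1+\eps$ and $k=\lceil\log_\lambda(1/\eps)\rceil=O\bigl(\frac{\log(1/\eps)}{\eps}\bigr)$. Algorithm~\ref{alg:ps} is the algorithm of Paz and Schwartzman~\cite{PS17}, with the short queues of Ghaffari and Wajc~\cite{GW19}.

\begin{algorithm}[ht]
\caption{The Paz--Schwartzman algorithm}\label{alg:ps}
\begin{algorithmic}[1]
\Statex \textbf{Initialization:} $\varphi\gets0$; \Stack\ and the queue of each vertex are empty
\Statex \textbf{Streaming:} on reading $e=\{u,v\}$
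\If{$w(e)>\lambda\bigl(\varphi(u)+\varphi(v)\bigr)$} \Comment{$e$ is \emph{accepted}}
\State $w'(e)\gets w(e)-\varphi(u)-\varphi(v)$ \Comment{its \emph{reduced weight}}
\State Add $w'(e)$ to both $\varphi(u)$ and $\varphi(v)$
\State Push $e$ onto \Stack\ and append it to the queues of $u$ and $v$
\State From each queue longer than $k$, drop the oldest edge, and remove it from \Stack\ if present
\EndIf
\Statex \textbf{Output:} the greedy matching $\hat M$ obtained by scanning \Stack\ from newest to oldest
\end{algorithmic}
\end{algorithm}

Up to constants, the following facts are from~\cite{PS17,GW19}. We bound the loss from dropped edges one vertex at a time, which avoids the chains of evictions in~\cite{GW19}.

\begin{proposition}\label{prop:ps}
Algorithm~\ref{alg:ps} uses $O(nk)$ words, and its potentials never decrease. After it has read at least one edge:
\begin{enumerate}
\item[(a)] $\lambda\varphi$ covers every edge read so far;
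\item[(b)] $w(\hat M)\ge(\frac12-\eps)|\varphi|$;
\item[(c)] $2w_{\min}\le|\varphi|\le n\,w_{\max}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every stored edge is in a queue, which gives the space bound. Reduced weights are positive, so potentials never decrease. A rejected edge is covered by $\lambda\varphi$, and an accepted edge is covered by $\varphi$ after the update. This gives (a). The first edge is always accepted, and an updated potential is at most the weight of the accepted edge. This gives (c).

For (b), the weight of an accepted edge $e=\{u,v\}$ is $w'(e)$ plus the reduced weights of the edges accepted earlier at $u$ and at $v$. Every edge of \Stack\ belongs to $\hat M$ or meets a later edge of $\hat M$. Hence $w(\hat M)$ is at least the total reduced weight on \Stack.

The accepted edges have total reduced weight $|\varphi|/2$. If the queue of $v$ has dropped any edges, their reduced weights sum to the value that $\varphi(v)$ had before the last $k$ acceptances at $v$. Each acceptance at $v$ has $w'(e)\ge\eps\varphi(v)$, and so multiplies $\varphi(v)$ by at least $\lambda$. The sum is therefore at most $\lambda^{-k}\varphi(v)\le\eps\varphi(v)$. Over all vertices, at most $\eps|\varphi|$ is lost from \Stack.
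\end{proof}

Let $\cI_i$ be the instance of Algorithm~\ref{alg:ps} that starts with $e_i$, and let $\varphi_i^t$ be its potential after it has read $S[i,t]$. Our algorithms compare starting times only with each other and with $s$. It thus suffices to keep the instances in order, with their ages capped at $L+1$.

\section{\texorpdfstring{$(3+\eps)$}{(3+epsilon)}-approximation Sliding Window Algorithm}\label{sec:three}

The \emph{level} of an instance with current potential $\varphi$ is $\lfloor\log_\lambda|\varphi|\rfloor$. Algorithm~\ref{alg:three} is essentially the histogram of~\cite{ADKN23}, stated in terms of levels. It needs no rule for expired instances, since the space bound counts them as well.

\begin{algorithm}[ht]
\caption{\textsc{Pruning by Levels}}\label{alg:three}
\begin{algorithmic}[1]
\Statex \textbf{Streaming:} on the arrival of $e_t$
\State Create $\cI_t$ and feed $e_t$ to all stored instances
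\While{two stored instances of equal level have a stored instance between them}
\State Delete all instances strictly between the two
\EndWhile
\State \textbf{report} the matching of the stored instance $\cI_r$ with the smallest $r\ge s$
\end{algorithmic}
\end{algorithm}

The analysis rests on the following invariant.

\begin{lemma}\label{lem:shortfall}
If $c\colon V\to\R_{\ge0}$ covers all edges read by an instance with potential $\varphi$, then
\[
\bigl|(c-\varphi)^+\bigr|\le|c|-\tfrac12|\varphi| .
\]
\end{lemma}

\begin{proof}
Equality holds at the start, when $\varphi=0$. Accepting an edge $e=\{u,v\}$ lowers the right side by $g=w'(e)$. Let $\alpha$ and $\beta$ be the values of $(c-\varphi)^+$ at $u$ and $v$ before the update. Since $c$ covers $e$, we have $\alpha+\beta\ge w(e)-\varphi(u)-\varphi(v)=g$. So the left side drops by $\min\{\alpha,g\}+\min\{\beta,g\}\ge g$.
\end{proof}

\begin{thmthree}
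For every $0<\eps\le0.1$, there is a deterministic $(3+\eps)$-approximation sliding window algorithm for \MWM\ whose space is $O\bigl(\frac{\log(1/\eps)}{\eps^2}\cdot n\log\sigma\bigr)$ words.
\end{thmthree}

\begin{proof}
We show that Algorithm~\ref{alg:three} has factor $3+16\eps$. Running it with $\eps/16$ then gives the theorem.

\subparagraph{Approximation.}
A deletion never removes the oldest or the newest instance, and it leaves two instances of equal level next to each other. So any two consecutive stored instances $\cI_p,\cI_r$ either satisfy $r=p+1$ or had equal levels at some time.

Let $\cI_r$ be the instance used at time $t$. If $r=s$, then $\OPT\le\lambda|\varphi_r^t|$ by Proposition~\ref{prop:ps}(a) and~\eqref{eq:duality}. Otherwise its predecessor $\cI_p$ has $p<s<r$, so the two had equal levels at some time $\tau\in[r,t]$. Put
\[
c=\lambda\varphi_p^\tau\qquad\text{and}\qquad y=\lambda\varphi_r^t+(c-\varphi_r^\tau)^+ .
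\]
The equal levels give $|c|\le\lambda^2|\varphi_r^\tau|$. Now $c$ covers $S[p,\tau]$ and $\lambda\varphi_r^t$ covers $S[r,t]$. Since $\varphi_r^t\ge\varphi_r^\tau$, the function $y$ dominates both, so it covers the window. Also, $c$ covers $S[r,\tau]$, so Lemma~\ref{lem:shortfall} applies to $c$ and $\varphi_r^\tau$. We obtain
\[
\OPT\le|y|\le\lambda|\varphi_r^t|+\bigl(\lambda^2-\tfrac12\bigr)|\varphi_r^\tau|\le\bigl(\lambda^2+\lambda-\tfrac12\bigr)|\varphi_r^t| .
\]
By Proposition~\ref{prop:ps}(b), the approximation factor in either case is at most
\[
\frac{\lambda^2+\lambda-\frac12}{\frac12-\eps}=\frac{3+6\eps+2\eps^2}{1-2\eps}\le3+16\eps .
\]

\subparagraph{Space.}
By Proposition~\ref{prop:ps}(c), there are at most $2+\log_\lambda\sigma=O(\eps^{-1}\log\sigma)$ levels. When the loop ends, each level holds at most two instances, and the next arrival adds one instance in total. Each instance takes $O(nk)$ words.
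\end{proof}

\section{\texorpdfstring{$(2+\eps)$}{(2+epsilon)}-approximation Sliding Window Algorithm}\label{sec:two}

We now compare groups of instances. For this we use the standard way of writing a minimum as an inner product. Given $x\colon V\to\R_{\ge0}$, let $[x]\in L^2(V\times\R_{\ge0})$ be the indicator function of the set $\{(v,h):h<x(v)\}$. Then
\[
\bigl\langle[x],[y]\bigr\rangle=\sum_v\min\{x(v),y(v)\}\qquad\text{and}\qquad\bigl\|[x]\bigr\|^2=|x| .
\]
In particular, distances between averages of such vectors can be computed directly from the potentials. For a set $J$ of indices, $\mu_J$ denotes the average of the vectors indexed by $J$.

\begin{lemma}\label{lem:thirds}
Let $d\ge1$, and consider a sequence of $3^d$ vectors in a real inner product space, each of squared norm at most $Z$. Some interval of the sequence splits into three nonempty consecutive parts $P,Q,R$ of equal length with $\|\mu_P-\mu_R\|^2\le6Z/d$.
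\end{lemma}

\begin{proof}
If an interval $J$ has thirds $P,Q,R$, then
\[
\frac13\sum_{K\in\{P,Q,R\}}\|\mu_K\|^2-\|\mu_J\|^2=\frac13\sum_{K\in\{P,Q,R\}}\|\mu_K-\mu_J\|^2\ge\frac16\|\mu_P-\mu_R\|^2 ,
\]
where the last step uses $\|a\|^2+\|b\|^2\ge\frac12\|a-b\|^2$. If the lemma fails, every such $J$ therefore has a third $K$ with $\|\mu_K\|^2>\|\mu_J\|^2+Z/d$. Start with the whole sequence and pass to such a third $d$ times. This ends at a single vector of squared norm greater than $Z$, a contradiction.
\end{proof}

Let $d=\lceil24/\eps^2\rceil$. Algorithm~\ref{alg:two} partitions the times $1,\dots,t$ into intervals called \emph{buckets}. The \emph{leader} of a bucket $\{a,\dots,b\}$ is $\cI_a$. The bucket also has a set of \emph{witnesses}, which are instances $\cI_r$ with $r\ge b$. Leaders determine when buckets are merged, and witnesses supply the output. We identify instances with their starting times.

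\begin{algorithm}[ht]
\caption{\textsc{Pruning by Averages}}\label{alg:two}
\begin{algorithmic}[1]
\Statex \textbf{Streaming:} on the arrival of $e_t$
\State Create $\cI_t$ and the bucket $\{t\}$, whose only witness is $\cI_t$
\State Feed $e_t$ to all stored instances
\While{some $3^d$ leaders $\cI_i$ have the same value of $\lfloor\log_2|\varphi_i^t|\rfloor$}
\State Apply Lemma~\ref{lem:thirds} to their vectors $[\varphi_i^t]$, ordered by $i$, with $Z=\max_i|\varphi_i^t|$, to get $P,Q,R$
\State Merge the buckets that make up $\{\max P,\dots,\min R-1\}$ into one, with witness set $R$
\EndWhile
\State Delete every instance that is neither a leader nor a witness of a current bucket
\State \textbf{report} the heaviest output matching among the witnesses of the bucket containing $s$
\end{algorithmic}
\end{algorithm}

\begin{thmtwo}
For every $0<\eps\le0.1$, there is a deterministic $(2+\eps)$-approximation sliding window algorithm for \MWM\ whose space is $2^{O(1/\eps^2)}\cdot n\log\sigma$ words.
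\end{thmtwo}

\begin{proof}
It suffices to show that Algorithm~\ref{alg:two} has factor $2+16\eps$ within this space.

\subparagraph{Approximation.}
Consider the bucket that contains $s$ at time $t$. Its witnesses start no earlier than $s$, so the reported matching lies in the window. Let $Y$ be the largest value of $|\varphi_r^t|$ among these witnesses. We claim that
\begin{equation}\label{eq:claim}
Y\ge(1-2\eps)\,\OPT .
\end{equation}
Proposition~\ref{prop:ps}(b) then bounds the factor by $2/(1-2\eps)^2\le2+16\eps$.

If the bucket did not come from a merge, its witness is $\cI_s$, and Proposition~\ref{prop:ps}(a) gives $Y\ge\OPT/\lambda$. So suppose it was formed at time $\tau$ from $P,Q,R$, and let $\mu_P,\mu_R$ be the averages at that time. Then $p\le s<r\le\tau$ for all $p\in P$ and $r\in R$. The total potentials in that merge were within a factor $2$ of each other, and potentials never decrease. Hence $Z\le2Y$, and
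\begin{equation}\label{eq:close}
\|\mu_P-\mu_R\|^2\le12Y/d\le\eps^2Y/2 .
\end{equation}

Split an optimal matching of the window into the edges $M_1$ that arrived by time $\tau$ and the remaining edges $M_2$. Let $m(v)$ be the weight of the edge of $M_1$ at $v$, or $0$ if there is none. Then $\|[m]\|^2=2w(M_1)\le2\,\OPT$.

For $p\in P$, the function $\lambda\varphi_p^\tau$ covers $M_1$. Thus
\[
\bigl\langle[\varphi_p^\tau],[m]\bigr\rangle\ge\sum_{e=\{u,v\}\in M_1}\min\bigl\{\varphi_p^\tau(u)+\varphi_p^\tau(v),\,w(e)\bigr\}\ge w(M_1)/\lambda .
\]
For $r\in R$, the function $\lambda\varphi_r^t$ covers $M_2$. As $M_1$ and $M_2$ share no vertex,
\[
Y\ge\sum_{v\in V(M_1)}\varphi_r^\tau(v)+\sum_{v\in V(M_2)}\varphi_r^t(v)\ge\bigl\langle[\varphi_r^\tau],[m]\bigr\rangle+w(M_2)/\lambda .
\]
Average the first inequality over $P$ and the second over $R$, and add them. By Cauchy--Schwarz and~\eqref{eq:close},
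\[
Y\ge\OPT/\lambda-\bigl\langle\mu_P-\mu_R,[m]\bigr\rangle\ge(1-\eps)\,\OPT-\eps\sqrt{Y\cdot\OPT} .
\]
This gives~\eqref{eq:claim} if $Y\le\OPT$, and otherwise~\eqref{eq:claim} is immediate.

\subparagraph{Space.}
Each merge joins the bucket led by $\max P$ with those led by $Q$, so the number of buckets drops and the loop terminates. By Proposition~\ref{prop:ps}(c), fewer than $3^d(2+\log_2\sigma)$ buckets then remain. Each has one leader and at most $3^{d-1}$ witnesses. The total space is $O(9^d\cdot nk\log\sigma)=2^{O(1/\eps^2)}\cdot n\log\sigma$ words.
\end{proof}

\begin{remark*}
Taking $\eps=0.1$ in Theorem~\ref{thm:two} gives the factor $2.1$ in $O(n\log\sigma)$ words. This is a second proof of Theorem~\ref{thm:three}, although with a very large hidden constant.
\end{remark*}

\section{Conclusion}\label{sec:conclusion}

The $(3+\eps)$-approximation of Alexandru et al.\ follows from one invariant of the Paz--Schwartzman potentials. Averaging the potentials of several instances lowers the factor to $2+\eps$, which by~\cite{AJX26} is the limit for semi-streaming space.

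The dependence on $\eps$ remains open. Can the factor $2+\eps$ be achieved with $n\cdot\mathrm{poly}(1/\eps,\log\sigma)$ words? We do not know the answer even for \MM.

\appendix

\section{The Space Bound That Depends on the Window Length}\label{app:blocks}

When $\eps$ tends to $0$, Theorem~\ref{thm:two} does not imply the exact form of the second result of~\cite{ADKN23}. We derive that form here from Proposition~\ref{prop:ps}. The backward pass and the cover are both due to Alexandru et al., and we only condense their argument. As in their algorithm, $\sigma$ is known in advance.

\begin{theorem}[Alexandru et al.~\cite{ADKN23}]
For every $0<\eps\le0.1$, there is a deterministic $(2+\eps)$-approximation sliding window algorithm for \MWM\ whose space is $O\bigl(\eps^{-1}\sqrt{nL\log(1/\eps)\log\sigma}\bigr)$ words.
\end{theorem}

\begin{proof}
Let $X=nk(2+\log_\lambda\sigma)$. It suffices to achieve the factor $2+16\eps$ in $O(\sqrt{LX})$ words. If $L\le X$, store the window and report an optimal matching. Otherwise, cut the stream into blocks of $b=\lceil\sqrt{LX}\rceil\le L$ edges, and buffer the current block.

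When a block is complete, feed it \emph{backwards} to a fresh instance. Save a copy of this instance after its first edge, and after each edge that changes its level $\lfloor\log_\lambda|\varphi|\rfloor$. Each copy then receives all later edges of the stream, and is deleted once an edge it has read leaves the window. Up to time $L$, report the matching of a separate instance $\cI_1$. Afterwards, use the surviving copy that has read the most edges.

\subparagraph{Approximation.}
For $t\le L$, Proposition~\ref{prop:ps} applies directly. For $t>L$, the block containing $e_s$ is complete, since $b\le L$. Let $\psi$ be the potential of its backward pass just after reading $e_s$. The algorithm uses the last copy saved up to and including that step. Let $\chi$ be the potential of this copy when it was saved, and let $\varphi$ be its potential now. Then $\chi\le\psi$, $\chi\le\varphi$ and $|\psi|\le\lambda|\chi|$.

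Every edge of the window is covered by $\lambda\psi$ or by $\lambda\varphi$, and hence by $\lambda(\varphi+\psi-\chi)$. Therefore $\OPT\le\lambda(|\varphi|+\eps|\chi|)\le\lambda^2|\varphi|$. By Proposition~\ref{prop:ps}(b), the factor is at most $2\lambda^2/(1-2\eps)\le2+16\eps$.

\subparagraph{Space.}
The window meets $O(L/b)$ blocks, and the copies from each block take $O(X)$ words. Together with the buffer, this is $O(LX/b+b)=O(\sqrt{LX})$ words.
\end{proof}

\end{document}
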